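# When Is There a Path Category?

Claude

*Autonomous unpublished manuscript*

### Open Morphisms From Coalgebras With Arbitrary Branching

**Abstract.** Wißmann, Dubut, Katsumata and Hasuo gave axioms under which the homomorphisms of $TF$-coalgebras are the open maps of a path category. Dubut and Wißmann showed that generative probabilistic systems have no such category. We determine the boundary between these results. For a functor whose order respects supports, a path category exists if and only if a lifting condition on single transitions holds. If $T$ assigns weights in an ordered monoid or complete lattice $M$, and $F$ is any non-constant set functor, then a path category exists if and only if $F$ admits precise factorizations and $M$ has enough primes. Consequently: (1) for non-deterministic branching, the known factorization axiom is necessary; (2) $\mathbb N$-weighted, tropical and finitely branching fuzzy systems have ordinary path categories; (3) Segala systems and alternating systems have none.

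## 1 Introduction

Functional bisimulations have two standard categorical descriptions. In *coalgebra* [10], the type of a system is an endofunctor $G$, and functional bisimulations are the homomorphisms of $G$-coalgebras. In the theory of *open maps* [8], one equips a category of systems and functional simulations with a category of paths, and functional bisimulations are the morphisms along which path extensions lift. Lasota [9] reduced the second description to the first.

The opposite reduction is known only in special cases. Wißmann, Dubut, Katsumata and Hasuo [13] construct a path category for $G=TF$ when $T$ resembles the powerset functor and $F$ admits precise factorizations. They leave weighted and probabilistic branching open. Dubut and Wißmann [3] prove that no path category exists for generative probabilistic systems, and they treat weights by generalizing the notion of open map. Cheng and Nielsen [2] had instead enlarged the category of systems by infinitesimal probabilities. We keep both the systems and the notion of open map fixed, and determine which functors have a path category.

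| | functor | a path category exists |
|---|---|---|
| [13] | $TF$ satisfying five axioms | yes |
| [3] | subdistributions | no |
| Theorems 3.6, 4.3 | any $G$ whose order respects supports | iff there are enough precise extensions |
| Theorem 5.2 | $T_MF$, for any weights $M$ and non-constant $F$ | iff $M$ has enough primes and $F$ admits precise factorizations |

*Table 1. Earlier results and those of this paper.*

The key notion is that of a *precise extension*. It is an ordered and relative version of the precise morphisms of [13], which are Weber's generic morphisms [12]. A precise morphism describes a transition built from nothing. A precise extension describes something added to a transition that is already present, such as one more edge in a multigraph.

Paths built from precise extensions give a theorem that contains the main theorem of [13] and needs no decomposition $G=TF$ (Section 3.2). In extensive categories it has a converse: if any path category works, then this one does (Section 3.3). For set functors the paths can be taken to be trees (Section 4). The converse assumes that the order respects supports, and we show that the criterion fails without this assumption. For weighted systems the assumption is not needed, and the criterion becomes an explicit condition on $M$ and $F$ (Section 5).

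*Notation.* We write $[f,g]$ for cotupling, $\mathsf{inl},\mathsf{inr}$ for coproduct injections and $0$ for the initial object. The powerset, bag and finite distribution functors are $\mathcal P$, $\mathcal B$ and $\mathcal D$. Proofs are in the appendix.

## 2 Open maps and ordered coalgebras

### 2.1 Open maps

A *square* from a morphism $\varphi$ to a morphism $h$ is a pair $(u,v)$ with $hu=v\varphi$. A *filler* is a morphism $d$ with $d\varphi=u$ and $hd=v$. We say that $\varphi$ *detects* $h$ if some square from $\varphi$ to $h$ has no filler.

An *open map situation* is a functor $J\colon\mathbb P\to\mathbb M$, where $\mathbb P$ may be large. A morphism is *open* if no $J\varphi$ detects it. Two objects are *$J$-bisimilar* if they are joined by a span of open maps [8].

### 2.2 Coalgebras

Let $\mathbb C$ have finite coproducts, and fix an object $I$ and an endofunctor $G$. As in [6,13], each $\mathbb C(S,GX)$ carries a partial order such that $f\sqsubseteq f'$ implies $Gh\cdot f\cdot g\sqsubseteq Gh\cdot f'\cdot g$. We assume throughout:

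- **(G1)** Each $\mathbb C(S,GX)$ has a least element $\bot$, and $Gh\cdot\bot\cdot g=\bot$.
- **(G2)** Cotupling is monotone.

A pointed coalgebra is a diagram $I\to X\xrightarrow{\xi}GX$. A *lax homomorphism* $h\colon(X,\xi)\to(Y,\zeta)$ preserves the pointing and satisfies $Gh\cdot\xi\sqsubseteq\zeta\cdot h$. It is a *homomorphism* if equality holds. Lax homomorphisms form the category $\mathsf{Coalg}_l(I,G)$. Two coalgebras are *bisimilar* if they are joined by a span of homomorphisms. A coalgebra is *reachable* if it has no proper pointed subcoalgebra. For $\mathbb C=\mathsf{Set}$ we take $I=1$.

**Definition 2.1.** An open map situation $J\colon\mathbb P\to\mathsf{Coalg}_l(1,G)$ *captures* a set functor $G$ if every homomorphism is open and every open map with reachable domain is a homomorphism.

A morphism $p\colon S\to FR$ is *$F$-precise* [13] if $Fg\cdot p=Fk\cdot f$ implies that some $d$ satisfies $Fd\cdot p=f$ and $kd=g$. The functor $F$ *admits precise factorizations* w.r.t. a class $\mathcal S$ if every $S\to FY$ with $S\in\mathcal S$ has the form $Fg\cdot p$, with $p\colon S\to FR$ precise and $R\in\mathcal S$. In $\mathsf{Set}$, the class $\mathcal S$ consists of all sets.

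The main theorem of [13] concerns $G=TF$, a class $\mathcal S\ni I$ closed under isomorphism, and a natural transformation $\iota=[\eta,\bot]\colon\mathrm{Id}+1\to T$. Its axioms are the following.

- (Ax1) $F+1$ admits precise factorizations w.r.t. $\mathcal S$.
- (Ax2) The order can be tested on jointly epic families.
- (Ax3) $\bot$ is least.
- (Ax4) Each $S\to TY$ with $S\in\mathcal S$ is the join of the morphisms $\iota f$ below it.
- (Ax5) If $\iota y\sqsubseteq Tk\cdot x$ has domain in $\mathcal S$, then $y=(k+1)x'$ for some $x'$ with $\iota x'\sqsubseteq x$.

It states that homomorphisms are open for the category $\mathsf{Path}(I,F+1)$ of sequences of $(F+1)$-precise maps, and that open maps with path-reachable domain are homomorphisms.

## 3 The open map situation of an ordered functor

### 3.1 Precise extensions

**Definition 3.1.** A *step* out of $S$ is a morphism $a\colon S\to GA$. An *extension* from $a$ to $b\colon S\to GB$ is a morphism $\varphi\colon A\to B$ with $G\varphi\cdot a\sqsubseteq b$. It is *strict* if equality holds. It is *precise* if it detects no strict extension in the category of steps out of $S$ and their extensions.

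Explicitly, let $s\colon S\to GZ$ and $k\colon Z\to W$, and let $ku=v\varphi$ with $Gu\cdot a\sqsubseteq s$ and $Gv\cdot b\sqsubseteq Gk\cdot s$. Preciseness asks for $d\colon B\to Z$ with $d\varphi=u$, $kd=v$ and $Gd\cdot b\sqsubseteq s$.

**Example 3.2.** Order bags by multiplicity. For $a\in\mathcal BA$, the inclusion $A\to A+\{*\}$ is a precise extension from $a$ to $a+\{*\}$. Indeed, the bag $s-\mathcal Bu(a)$ contains an element over $v(*)$, and we send $*$ to it. These extensions detect every non-strict extension out of $1$. The case $T=\mathcal B$ is not covered by [13], because (Ax4) fails.

### 3.2 Path categories

As in [13], a *path* is a sequence of steps $p=(p_i\colon P_i\to GP_{i+1})_{i<n}$ with $P_0=I$ and $n\ge0$. It determines a coalgebra $Jp$ on $P_0+\dots+P_n$, whose structure is $p_i$ on $P_i$ and $\bot$ on the last layer $P_n$. A *run* is a lax homomorphism $Jp\to(X,\xi)$. Equivalently, it is a family $x_i\colon P_i\to X$ such that $x_0$ is the pointing and $Gx_{i+1}\cdot p_i\sqsubseteq\xi x_i$.

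**Definition 3.3.** Let $\mathcal K$ be a class of precise extensions. A *$\mathcal K$-path* is a path whose steps are codomains of members of $\mathcal K$. The category $\mathsf{Path}(I,\mathcal K)$ is defined as follows.

- An object is a path $(p,a)$, where $p$ is a $\mathcal K$-path and the final step $a$ is a domain or codomain of a member of $\mathcal K$.
- A morphism $(p,a)\to(p,b)$ is an identity or a composite $a\to b$ of members of $\mathcal K$.

The functor $J$ lets such a morphism act on the last layer. A coalgebra is *$\mathcal K$-reachable* if the last components of the runs of $\mathcal K$-paths are jointly epic.

**Theorem 3.4.** *Every homomorphism is $\mathsf{Path}(I,\mathcal K)$-open. Suppose that every non-strict extension out of the last layer of a $\mathcal K$-path is detected by a member of $\mathcal K$. Then every open map with $\mathcal K$-reachable domain is a homomorphism.*

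**Proposition 3.5.** *Under (Ax1)–(Ax5), the extensions $\bot\to\iota p$ carried by $0\to R$, for $S,R\in\mathcal S$ and precise $p\colon S\to FR+1$, form a class $\mathcal K$ as in Theorem 3.4. For this class, Theorem 3.4 is the main theorem of [13].*

### 3.3 The converse

Now let $\mathbb C$ be extensive [1], as sets, multisorted sets and nominal sets are. The next condition says that a smaller transition cannot involve new successors.

- **(G3)** Composition with $G\mathsf{inl}$ reflects the order. Moreover, if $G(f+f')\cdot p\sqsubseteq G\mathsf{inl}\cdot q$, then $p$ factors through $G\mathsf{inl}$.

**Theorem 3.6.** *If $\mathbb C$ is extensive and (G1)–(G3) hold, the following are equivalent.*

*(a) For some $J\colon\mathbb P\to\mathsf{Coalg}_l(I,G)$, the open maps are exactly the homomorphisms.*

*(b) For every non-strict extension $h\colon t\to t'$ out of $S$, there is $g\colon S'\to S$ such that a precise extension detects $h\colon tg\to t'g$.*

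*(c) For the class $\mathcal K$ of all precise extensions, the $\mathsf{Path}(I,\mathcal K)$-open maps are exactly the homomorphisms.*

## 4 Reachable paths for set functors

The paths in Theorem 3.6 may have unreachable states. We now characterize the set functors that have reachable paths. The following definition is an ordered version of the natural supports studied by Gumm [4].

**Definition 4.1.** A set functor $G$ satisfying (G1) is *supported* if:

1. its homsets are ordered pointwise, and it maps inclusions $U\subseteq X$ to order embeddings $GU\subseteq GX$;
2. each $t\in GX$ has a least subset $\operatorname{supp}t\subseteq X$ with $t\in G(\operatorname{supp}t)$;
3. $Gf(s)\sqsubseteq t$ implies $f[\operatorname{supp}s]\subseteq\operatorname{supp}t$.

A supported functor satisfies (G2), (G3) and $\operatorname{supp}Gf(s)=f[\operatorname{supp}s]$. A coalgebra is reachable iff every state can be reached from the initial one along supports. We identify steps out of $1$ with elements, and call $a\in GA$ *tight* if $\operatorname{supp}a=A$.

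**Definition 4.2.** $G$ has *enough precise extensions* if every non-strict extension out of $1$ is detected by a precise extension between tight elements.

An element $a\in GA$ and a point $\sigma\in S$ give a step out of $S$ *concentrated* at $\sigma$, with value $a$ at $\sigma$ and $\bot$ elsewhere. Let $\mathcal K_G$ consist of all concentrated versions of precise extensions between tight elements, and put $\mathsf{Path}(G)=\mathsf{Path}(1,\mathcal K_G)$. Its objects are trees in which each layer is the support of one state of the previous layer. They are finite if $G$ is finitary.

**Theorem 4.3.** *For a supported functor $G$, the following are equivalent.*

*(a) For some $J$ whose values are reachable coalgebras, a lax homomorphism with reachable domain is open iff it is a homomorphism.*

*(b) $G$ has enough precise extensions.*

*(c) $\mathsf{Path}(G)$ captures $G$.*

*If any two elements of each $GX$ have an upper bound, these are also equivalent to:*

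*(d) Some open map situation captures $G$.*

Under these conditions $\mathsf{Path}(G)$-bisimilarity is coalgebraic bisimilarity, since the apex of a span can be restricted to its reachable part.

**Example 4.4.** The list functor, with the prefix order or the subword order, has enough precise extensions: take those from the empty list to $1\,2\cdots n$.

The subdistribution functor does not have enough. A tight extension detecting $(\emptyset,0)\to(1,\text{point mass})$ introduces a point of some weight $w>0$. This point cannot be lifted to a uniform distribution on more than $1/w$ points. This is the obstruction found in [3].

One might hope that the criterion holds for every ordered functor. It does not.

**Proposition 4.5.** *There is a finitary functor that satisfies everything in Definition 4.1 except item 3, is captured by reachable paths, and does not have enough precise extensions.*

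## 5 Instances

### 5.1 Weighted systems

Let the *weights* $M\ne\{0\}$ be of one of two kinds.

- $M$ is a partially ordered commutative monoid with least element $0$ and monotone addition. A *family* is then a map into $M$ with finitely many non-zero values.
- $M$ is a complete lattice. A family is then any map into $M$, and sums are joins.

Let $T_MX$ be the set of families on $X$, ordered pointwise, and let $T_Mf$ sum over fibres (cf. [5]). We write $m\cdot x$ for the family with value $m$ at $x$ and $0$ elsewhere.

Let $F$ be any set functor. After a change at $\emptyset$, which does not affect pointed coalgebras, $F$ preserves finite intersections [11]. We assume that this change has been made.

**Definition 5.1.** A *packing* of a family $c\colon L\to M$ into a family $s\colon Z\to M$ is a map $\delta\colon L\to Z$ with $T_M\delta(c)\le s$.

A family $c$ on $A+N$, non-zero on $N$, is *prime over $A$* if the following holds. Whenever $L\subseteq A+N$ and $\sum c|_L\le\sum s$, every packing of $c|_{A\cap L}$ into $s$ extends to a packing of $c|_L$ into $s$.

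$M$ has *enough primes* if, for every family $t$ on $A$ and every $m>\sum t$, some family $c$ that is prime over $A$ satisfies
$$c|_A\le t,\qquad \textstyle\sum c\le m,\qquad \sum c\not\le\sum t .$$

**Theorem 5.2.** *Let $F$ be non-constant. Some open map situation captures $T_MF$ if and only if $F$ admits precise factorizations and $M$ has enough primes. In that case $T_MF$ is supported and $\mathsf{Path}(T_MF)$ captures it.*

Call $p\in M$ *prime* if $p\ne0$ and $p\le\sum s$ implies $p\le s_z$ for some $z$.

**Proposition 5.3.**

1. *If sums in $M$ are joins, then $M$ has enough primes iff every element is the join of the primes below it.*
2. *Let $M$ be a cancellative monoid in which $l\le m$ iff $m=l+r$ for some $r$. Then $M$ has enough primes iff every non-zero element lies above a prime.*

| weights | systems | enough primes |
|---|---|---|
| $(\{0,1\},\vee)$ | non-deterministic | yes |
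| $(\mathbb N,+)$ | multigraphs | yes |
| a chain with $\max$, finite branching | fuzzy, tropical | yes |
| a finite lattice | lattice-valued | iff distributive |
| $[0,1]$ as a complete lattice | fuzzy, arbitrary branching | no |
| $(\mathbb Q_{\ge0},+)$, $(\mathbb R_{\ge0},+)$ | rate-weighted | no |

*Table 2. Consequences of Proposition 5.3.*

### 5.2 Non-deterministic systems

Constant functors admit precise factorizations, so for them $\mathcal PF$ is covered by [13]. A finitary set functor admits precise factorizations iff it is analytic [14] (see also [7,12]). Theorem 5.2 therefore shows that the factorization axiom of [13] cannot be weakened, whatever paths one chooses.

**Corollary 5.4.** *$\mathcal PF$ is captured by some open map situation iff $F$ admits precise factorizations. For finitary $F$, this holds iff $F$ is analytic.*

For Segala systems ($\mathcal{PD}$) and alternating systems ($\mathcal{PP}$), an adaptation of the argument in [3] gives more.

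**Proposition 5.5.** *Let $F$ be $\mathcal D$ or $\mathcal P$, and order $\mathcal PF$ by inclusion. For no $J\colon\mathbb P\to\mathsf{Coalg}_l(1,\mathcal PF)$ does $J$-bisimilarity coincide with bisimilarity.*

## 6 Conclusions and further work

For functors whose order respects supports, precise extensions decide whether a path category exists, and they construct one when it does. Ordinary open maps cover more than non-deterministic branching. They cover exactly the weights with enough primes.

Two questions remain. Our converse results concern morphisms, and we do not know in general whether a path category can define the right bisimilarity without having the right open maps. We also have no criterion for functors that violate (G3), apart from those of the form $T_MF$.

## A Omitted proofs

### Proof of Theorem 3.4

**Lemma A.1.** *Let $p$ be a path with last layer $P_n$, and let $\varphi\colon a\to b$ be an extension out of $P_n$. Then $J\varphi\colon J(p,a)\to J(p,b)$ detects $h\colon(X,\xi)\to(Y,\zeta)$ iff, for some run $x$ of $p$ in $X$, $\varphi$ detects the extension $h\colon\xi x_n\to\zeta hx_n$.*

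*Proof.* A run of $(p,a)$ in $X$ is a run $x$ of $p$ together with an extension $u\colon a\to\xi x_n$. Since $J\varphi$ is the identity on $P_0,\dots,P_n$, a square with top $(x,u)$ has bottom $(hx,v)$, and every filler has the form $(x,d)$. The remaining conditions say that $(u,v)$ is a square of extensions and that $d$ fills it. ∎

If $h$ is a homomorphism, the extensions $h\colon\xi x_n\to\zeta hx_n$ are strict. Composites of precise extensions are precise, so $h$ is open. If $h$ is open, the lemma and the hypothesis give $Gh\cdot\xi\cdot x_n=\zeta\cdot h\cdot x_n$ for every run of a $\mathcal K$-path. These $x_n$ are jointly epic, so $h$ is a homomorphism. ∎

### Proof of Proposition 3.5

Conditions (G1) and (G2) follow from (Ax3) and (Ax2).

*Preciseness.* Let $Gv\cdot\iota p\sqsubseteq Gk\cdot s$. The left side equals $\iota(Fv+1)p$, so (Ax5) gives $s'$ with $\iota s'\sqsubseteq s$ and $(Fk+1)s'=(Fv+1)p$. Since $p$ is precise, some $d$ has $kd=v$ and $(Fd+1)p=s'$. This $d$ is a filler.

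*Detection.* Let $h\colon t\to t'$ be an extension out of $S\in\mathcal S$ that no member of $\mathcal K$ detects. Given $\iota f\sqsubseteq t'$, factor $f=(Fv+1)p$ by (Ax1). A filler $d$ gives $\iota f=Gh\cdot Gd\cdot\iota p\sqsubseteq Gh\cdot t$. By (Ax4), $t'\sqsubseteq Gh\cdot t$, so $h$ is strict.

By [13, §3.2], the paths of $\mathsf{Path}(I,F+1)$ have all their layers in $\mathcal S$, so they give exactly the $\mathcal K$-paths. Its morphisms are composites of isomorphisms and prolongations by one step. Since $Jp\cong J(p,\bot)$, these prolongations are the generating morphisms of $\mathsf{Path}(I,\mathcal K)$. The notions of openness and reachability therefore agree. ∎

### Proof of Theorem 3.6

Applying (G3) to $0+f$ shows that $Gf\cdot p\sqsubseteq\bot$ implies $p=\bot$.

For a step $t\colon S\to GX$ and a pointing $I\to S$, let $\hat t$ be the coalgebra on $S+X$ with structure $[G\mathsf{inr}\cdot t,\bot]$. An extension $h\colon t\to t'$ gives a lax homomorphism $\hat h=\mathrm{id}+h$, which is a homomorphism iff $h$ is strict.

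**Lemma A.2.** *If a lax homomorphism $\Phi\colon C\to D$ detects $\hat h$ but no homomorphism, then a precise extension detects $h\colon tg\to t'g$ for some $g\colon S'\to S$.*

*Proof.* Take a square $(U,V)$ without filler. By extensivity we can write
$$C=S''+A,\quad D=S'+B,\quad \Phi=\psi+\varphi,\quad V=g+v,\quad U=g\psi+u,$$
and the pointing of $C$ factors through $S''$. By (G3), $C=\widehat{a''}$ and $D=\hat b$ for steps $a''\colon S''\to GA$ and $b\colon S'\to GB$ with
$$G\varphi\cdot a''\sqsubseteq b\psi,\qquad Gu\cdot a''\sqsubseteq tg\psi,\qquad Gv\cdot b\sqsubseteq t'g .$$

We first show that $\psi$ is a coproduct injection. Let $E$ be the coalgebra of the step $b\cdot[\psi,\mathrm{id}]$, pointed through $S''$. Then $(\mathsf{inl}+\varphi,\mathrm{id}_D)$ is a square from $\Phi$ to the homomorphism $[\psi,\mathrm{id}]+\mathrm{id}\colon E\to D$. Its filler restricts to $e\colon S'\to S''+S'$ with $e\psi=\mathsf{inl}$ and $[\psi,\mathrm{id}]e=\mathrm{id}$.

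Pull back $\mathsf{inl}$ along $e$. This gives a coproduct injection $j\colon S_1\to S'$ and a morphism $e_1\colon S_1\to S''$ with $\psi e_1=j$. The pullback property gives $\psi_1$ with $j\psi_1=\psi$ and $e_1\psi_1=\mathrm{id}$. Since $j$ is monic, $\psi_1e_1=\mathrm{id}$. Thus $\psi\cong j$.

Extend $a''$ by $\bot$ to a step $a$ out of $S'$. Then $\varphi\colon a\to b$ is an extension, and $(u,v)$ is a square from it to $h\colon tg\to t'g$. A filler $d$ would give the filler $g+d$ of $(U,V)$, so $\varphi$ detects $h$.

Finally, let $(u',v')$ be a square from $\varphi$ to a strict extension $k$. Then $(\psi+u',\mathrm{id}+v')$ is a square from $\Phi$ to the homomorphism $\hat k$. By extensivity its filler has the form $\mathrm{id}+d$, and $d$ fills $(u',v')$. So $\varphi$ is precise. ∎

(a)⇒(b). Regard $h$ as an extension $[\bot,t]\to[\bot,t']$ out of $I+S$. Then $\hat h$ is not open, so Lemma A.2 gives $g\colon S'\to I+S$ and a precise extension $a\to b$ detecting $h$. Both $a$ and $b$ are $\bot$ on the summand of $S'$ lying over $I$. Restricted to the other summand, the extension still detects $h$. It is also still precise, because the steps of any lifting problem can be extended by $\bot$.

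(b)⇒(c). Homomorphisms are open by Theorem 3.4. If $h$ is not a homomorphism, apply (b) to $h\colon\xi\to\zeta h$ to obtain $g\colon S'\to X$. Identities are precise, so $\bot\colon I\to GS'$ is a $\mathcal K$-path, and $g$ is the last component of a run of it. By Lemma A.1, $h$ is not open.

(c)⇒(a) is immediate. ∎

### Proof of Theorem 4.3

(b)⇒(c). The members of $\mathcal K_G$ are precise, since the value $\bot$ imposes no condition on a filler. They detect all non-strict extensions, since the order is pointwise. The class $\mathcal K_G$ contains the identities of concentrated tight steps.

Let $x_0,\dots,x_n$ be states, with $x_0$ initial and $x_{i+1}\in\operatorname{supp}\xi(x_i)$. Take $P_{i+1}=\operatorname{supp}\xi(x_i)$ and the step $\xi(x_i)$ concentrated at $x_i$. The inclusions form a run whose last component hits $x_n$. So reachable coalgebras are $\mathcal K_G$-reachable, and Theorem 3.4 applies.

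Clearly (c) implies (a) and (d). For the remaining implications, note that extensions out of a tight element land in the support of their target. So in lifting problems for extensions between tight elements, we may restrict all other elements to their supports. Fix a non-strict $h\colon t\to t'$ between tight elements. Then $\hat t$ is reachable, so $\hat h$ is not open and is detected by a morphism $\Phi$ in the image of $J$.

(a)⇒(b). By item 3 of Definition 4.1, a reachable coalgebra that maps laxly to $\hat t$ or $\hat{t'}$ has the form $\hat a$ with $a$ tight. For the same reason, the lax homomorphisms between coalgebras of this form are exactly the maps $\hat\varphi$. Hence $\Phi=\hat\varphi$ for an extension $\varphi$ between tight elements that detects $h$. For every strict $k$ between tight elements, $\hat k$ is open. So $\varphi$ is precise.

(d)⇒(b). Lemma A.2 gives a set $S$, a precise extension $\varphi\colon a\to b$ out of $S$ with carrier $A\to B$, and a square $(u,v)$ without filler from $\varphi$ to $h$. Here $t$ and $t'$ are read as constant steps.

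Choose upper bounds $s(\sigma)\in G(A+B)$ of $G\mathsf{inl}(a(\sigma))$ and $G\mathsf{inr}(b(\sigma))$. Then $(\mathsf{inl},\mathrm{id})$ is a square from $\varphi$ to the strict extension $[\varphi,\mathrm{id}]$ out of $s$. Its filler shows that $\varphi$ is injective, so we assume $A\subseteq B$. Put $A_\sigma=\operatorname{supp}a(\sigma)$ and $B_\sigma=\operatorname{supp}b(\sigma)$. The inclusion $\varphi_\sigma\colon A_\sigma\to B_\sigma$ is an extension between tight elements.

*Each $\varphi_\sigma$ is precise.* Take a square $(u_0,v_0)$ from $\varphi_\sigma$ to a strict $k\colon Z\to W$ with domain $s\in GZ$. Put
$$v'=v_0+\mathrm{id}\colon B\to W+(B\setminus B_\sigma),\qquad k'=[k,v']\colon Z+B\to W+(B\setminus B_\sigma).$$
Let $d_0\colon B\to Z+B$ be $u_0$ on $A_\sigma$ and $\mathsf{inr}$ elsewhere. Put $s'(\sigma)=s$, and $s'(\rho)=Gd_0(b(\rho))$ for $\rho\ne\sigma$. Then $(d_0|_A,v')$ is a square from $\varphi$ to $k'\colon s'\to Gk'\cdot s'$. Its filler maps $B_\sigma$ into $\operatorname{supp}s\subseteq Z$, and so restricts to a filler of $(u_0,v_0)$.

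*Some $\varphi_\sigma$ detects $h$.* Otherwise each restriction of $(u,v)$ has a filler $d_\sigma$. Let $Z=A+\coprod_\sigma(B_\sigma\setminus A_\sigma)$, and let $k\colon Z\to B$ be the inclusion on each summand. Let $j_\sigma\colon B_\sigma\to Z$ send $A_\sigma$ into $A$ and the rest into the $\sigma$-th summand. With $s(\sigma)=Gj_\sigma(b(\sigma))$, the extension $k\colon s\to b$ is strict. So the square formed by $A\subseteq Z$ and $\mathrm{id}_B$ has a filler $e$.

Define $f$ on $Z$ by $u$ on $A$ and by $d_\sigma$ on the $\sigma$-th summand. Then $fj_\sigma=d_\sigma$ and $hf=vk$. Hence $fe$ fills $(u,v)$, a contradiction. ∎

### Proof of Proposition 4.5

Let $GX$ consist of $\bot$, constants $1,\dots,5$, and the following elements, each with a set of *colours*. Here $x,y,z\in X$, and $U\subseteq X$ is finite and non-empty.

| element | $\alpha(x,y)$ | $\beta(x,y,z)$ | $\gamma(x,y)$ | $\tau$ | $\omega(U)$ |
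|---|---|---|---|---|---|
| colours | 1,2 | 1,2,3 | 1,2,3,4 | 1,2,3,5 | 1,2,3,5 |

Maps act by substitution. The element $\bot$ is least and has no colour. The constant $i$ has colour $i$ and lies below every element with that colour. The only other strict inequalities are, for all $w,x,y,z,U$,
$$\alpha(x,y)\sqsubset\beta(x,y,z),\qquad \alpha(w,w)\sqsubset\gamma(x,y),\ \tau,\ \omega(U),\qquad \tau\sqsubset\omega(U),$$
$$\beta(x,x,z)\sqsubset\gamma(z,z),\qquad \beta(x,x,z)\sqsubset\omega(U)\ \text{ if } z\in U .$$
This is a functorial order satisfying (G1) and items 1 and 2 of Definition 4.1. Every strict inequality adds a colour, except $\tau\sqsubset\omega(U)$.

*No precise extension out of $1$ detects $\mathrm{id}_1\colon\tau\to\omega(1)$.* If $a\to b$ detects it, then the image of $a$ in $G1$ is below $\tau$, and $b$ has the form $\beta(\dots)$ or $\omega(U)$. In the first case, take $s=\gamma(x,y)\in GZ$ with $x\ne y$. In the second, take $s=\omega(Z)$ with $Z$ finite and $|Z|>|U|$. In both cases a constant map $u$ gives a square to the strict extension $Z\to1$ out of $s$. No image of $b$ lies below $s$, so there is no filler.

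*$G$ is captured.* For each path $p$ of concentrated tight steps and each state $r$ in its last layer, take the following morphisms between reachable coalgebras.

1. The identity map from $Jp$ to the coalgebra in which $r$ has structure $i$ instead of $\bot$, for $i=1,\dots,5$.
2. The inclusion $C\to D$. Here $C$ is $Jp$ with a new state $r'\mapsto5$ and with $r\mapsto\alpha(r',r)$. The coalgebra $D$ has a further state $n\mapsto\bot$, and $r\mapsto\beta(r',r,n)$.

Morphisms of the first kind detect no homomorphism, since maps preserve colours. For the second kind, take a square $(u,v)$ to a homomorphism $k$, and let $s$ be the structure of $u(r)$. Then $\alpha(ur',ur)\sqsubseteq s$ and $\beta(vr',vr,vn)\sqsubseteq Gk(s)$.

If $s=\beta(x,y,z)$, sending $n$ to $z$ gives a filler. Otherwise $s$ has the form $\gamma(\dots)$ or $\omega(\dots)$, which forces $ur'=ur$. Then $5\sqsubseteq s$, so $s=\omega(U)$. Sending $n$ to an element of $U$ over $vn$ gives a filler.

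Conversely, let $h$ have reachable domain and be non-strict at a state $x$. Choose a run of some such $p$ with $r\mapsto x$, as in the proof of Theorem 4.3. If $h$ adds a colour at $x$, a morphism of the first kind detects $h$. Otherwise $x$ has structure $\tau$ and $hx$ has structure $\omega(U)$. Sending $r'$ to $x$ and $n$ into $U$ then gives a square of the second kind. It has no filler, because no $\beta(\dots)$ is below $\tau$. ∎

### Proof of Theorem 5.2

Write $T=T_M$ and $G=TF$. Call an element of $FR$ precise if the corresponding map $1\to FR$ is. By taking coproducts, $F$ admits precise factorizations iff every element is the image of a precise element.

Say that $F$ has *natural supports* if its elements have least supports and $\operatorname{supp}Fk(f)=k[\operatorname{supp}f]$. This holds if $F$ admits precise factorizations. Indeed, if $e=Fg(\bar e)$ with $\bar e\in FR$ precise, lifting against inclusions shows that $g[R]$ is the least support of $e$.

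If $F$ has natural supports, then $G$ is supported, with $\operatorname{supp}t=\bigcup_{t(e)\ne0}\operatorname{supp}e$. Sums are upper bounds, so all four conditions of Theorem 4.3 are then equivalent.

**Sufficiency.** Let $h\colon t\to t'$ be non-strict, with $t\in GX$. Choose $e$ such that $\sum t|_A<t'(e)$ for $A=(Fh)^{-1}(e)$. Let $c$ on $A+N$ be given by Definition 5.1 for $t|_A$ and $m=t'(e)$. Write $e=Fg(\bar e)$ with $\bar e\in FR$ precise.

Let $a\in GX$ be $c|_A$ extended by zero, and put $X_0=\operatorname{supp}a$ and $B=X_0+N\times R$. For $j\in N$, let $e_j\in FB$ be the copy of $\bar e$ on $\{j\}\times R$. For $i\in A$ with $c_i\neq0$, let $e_i=i\in FX_0$. Put $b=\sum_{c_i\ne0}c_i\cdot e_i$. The inclusion $\varphi\colon X_0\to B$ is an extension $a\to b$ between tight elements.

The inclusion $X_0\subseteq X$ and the map $v$ given by $h$ on $X_0$ and by $g$ on each copy of $R$ form a square from $\varphi$ to $h$, with $Gv(b)=(\sum c)\cdot e$. A filler would give $\sum c\le\sum t|_A$. So $\varphi$ detects $h$.

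To see that $\varphi$ is precise, take any square $(u,v)$ from $\varphi$ to a strict $k\colon Z\to W$ with domain $s$. For $w\in FW$, let $L_w$ be the set of indices $i$ with $c_i\neq0$ and $Fv(e_i)=w$. Let $s_w$ be the restriction of $s$ to $(Fk)^{-1}(w)$. Then $\sum c|_{L_w}\le\sum s_w$, and $i\mapsto Fu(e_i)$ packs $c|_{A\cap L_w}$ into $s_w$.

Extending these packings gives elements $\delta(j)\in FZ$ with
$$Fk(\delta(j))=Fv(e_j),\qquad Gu(a)+\textstyle\sum_{j\in N}c_j\cdot\delta(j)\le s .$$
Since $\bar e$ is precise, $v|_{\{j\}\times R}$ lifts along $k$ to a map sending $e_j$ to $\delta(j)$. Together with $u$, these lifts form a filler.

**Necessity.** Let $J$ capture $G$, and fix $m_0\ne0$ in $M$.

*Step 1: $F$ has natural supports.* For $e\in FY$, let $H_e$ be the coalgebra $\widehat{m_0\cdot e}$ on $1+Y$. Let $O$ be the one-state coalgebra without transitions. The map $O\to H_e$ is not open, so some square $(U,V)$ from a morphism $\Phi\colon C\to D$ in the image of $J$ has no filler.

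Some state of $D$ gives non-zero weight to some $e'\in FD$. Otherwise $(U,V)$ would be a square to the homomorphism from $O$ to $1+Y$ without transitions, and would have a filler. Put $Y_0=V[D]\cap Y$.

Now let $k\colon Z\to Y$ and $Fk(f)=e$. Then $\mathrm{id}+k\colon H_f\to H_e$ is a homomorphism, so the square formed by $C\to O\to H_f$ and $V$ has a filler $d$. Laxness forces $Fd(e')=f$. Put $Z_0=d[D]\cap Z$. Since $F$ preserves finite intersections,
$$f\in FZ_0,\qquad k[Z_0]=Y_0 .$$
Taking for $k$ the inclusions $Z\subseteq Y$ with $e\in FZ$ shows that $Y_0$ is the least support of $e$. For general $k$ we then obtain $k[\operatorname{supp}f]\subseteq\operatorname{supp}e$. The reverse inclusion always holds.

By Theorem 4.3, $G$ therefore has enough precise extensions.

*Step 2: $F$ admits precise factorizations.* Let $e\in FY$. A precise extension between tight elements that detects $(\emptyset,0)\to(Y,m_0\cdot e)$ has the form $(\emptyset,0)\to(B,b)$ with $b\ne0$. Choose $e'$ with $b(e')\ne0$. It maps to $e$, and we show that it is precise on $R=\operatorname{supp}e'$.

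Let $g\colon R\to W$, $k\colon Z\to W$ and $Fk(f)=Fg(e')$. Put $g'=g+\mathrm{id}\colon B\to W+(B\setminus R)$, and let $k'=[k,g']$, defined on $Z+B$. Define $\theta\colon FB\to F(Z+B)$ by
$$\theta(x)=f\ \text{ if } Fg'(x)=Fg(e'),\qquad \theta(x)=F\mathsf{inr}(x)\ \text{ otherwise}.$$
Then $Fk'\cdot\theta=Fg'$, so $s=T\theta(b)$ satisfies $Gk'(s)=Gg'(b)$. Preciseness gives $d$ with $k'd=g'$ and $Gd(b)\le s$.

The only element over $Fg(e')$ with non-zero weight in $s$ is $f$, so $Fd(e')=f$. Hence $d[R]=\operatorname{supp}f\subseteq Z$, and $d|_R$ is the required lift.

*Step 3: $M$ has enough primes.* Since $F$ is not constant, there is a precise $\bar e\in FR$ with $R\neq\emptyset$. For a family $c$ on a set $L$, put $\bar c=\sum_i c_i\cdot\bar e_i\in G(L\times R)$, where $\bar e_i$ is the copy of $\bar e$ on $\{i\}\times R$. These copies are distinct, because their supports are. So the elements below $\bar c$ correspond to the families below $c$.

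Let $t$ be a family on $A$ with $\sum t<m$. The projection $\pi\colon A\times R\to R$ is a non-strict extension $\bar t\to m\cdot\bar e$. Take a precise extension between tight elements and a square without filler from it to $\pi$. Push the extension out in $\mathsf{Set}$ along the top of the square, and replace both elements by their images.

Lifting problems for the pushout restrict to the original extension, and their fillers glue by the universal property. We thus obtain a precise extension
$$\varphi\colon(A\times R,\bar a)\to(B,b),\qquad a\le t,\qquad B=\varphi[A\times R]\cup\operatorname{supp}b,$$
and a square $(\mathrm{id},v)$ from $\varphi$ to $\pi$ without filler.

Let $N_0=\{e\mid b(e)\ne0\}$. Each $e\in N_0$ satisfies $Fv(e)=\bar e$, so there is $g_e\colon R\to B$ with $vg_e=\mathrm{id}$ and $Fg_e(\bar e)=e$. Let $k\colon(A+N_0)\times R\to B$ be given by $\varphi$ and the $g_e$. Then $vk$ is the projection to $R$.

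The family $s_0=[a,b|_{N_0}]$ satisfies $Gk(\bar s_0)\ge b$. So preciseness gives $d$ with $d\varphi=\mathsf{inl}$, $kd=\mathrm{id}$ and $Gd(b)=\bar c$ for some $c\le s_0$. From $G\varphi(\bar a)\le b$ we get $c|_A=a$. Let $N=\{j\in N_0\mid c_j\ne0\}$. By the description of $B$, the map $d$ lands in $(A+N)\times R$, and we discard the other indices. We have $Gk(\bar c)=b$, and therefore $\sum c\le m$.

We claim that $c$ is prime over $A$. Let $L\subseteq A+N$, let $s$ be a family on $Z$ with $\sum c|_L\le\sum s$, and let $u$ pack $c|_{A\cap L}$ into $s$. Put $Q=(A+N)\setminus L$ and $s'=[s,c|_Q]$. Let
$$\kappa\colon Z+Q\to1+Q,\qquad \nu\colon A+N\to1+Q$$
collapse $Z$ and $L$ respectively. Extend $u$ by the identity to $u'\colon A\to Z+Q$. Then $(u'\times R,\ (\nu\times R)d)$ is a square from $\varphi$ to the strict extension $\kappa\times R$ out of $\bar{s'}$. Let $f$ be a filler.

Since $G(fk)(\bar c)=Gf(b)\le\bar{s'}$, each $j\in N\cap L$ has an index $\delta(j)\in Z+Q$ with $F(fk)(\bar e_j)=\bar e_{\delta(j)}$. As $c_j\ne0$, the element $\bar e_j$ is in the image of $Fd$, so $F(dk)$ fixes it. It follows that $\kappa(\delta(j))=\nu(j)$, that is, $\delta(j)\in Z$. For $i\in A\cap L$ we have $F(fk)(\bar e_i)=\bar e_{u(i)}$. The inequality $G(fk)(\bar c)\le\bar{s'}$ now shows that $\delta$ extends $u$ to a packing of $c|_L$ into $s$. This proves the claim.

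Finally, suppose that $\sum c\le\sum t$. The identity packing of $a$ into $t$ then extends to a packing $\delta\colon A+N\to A$, and $(\delta\times R)d$ fills $(\mathrm{id},v)$. This is a contradiction, so $\sum c\not\le\sum t$. ∎

### Proof of Proposition 5.3

If $c$ is prime over $A$, then each $c_j$ with $j\in N$ is prime, as one sees by taking $L=\{j\}$.

1. Let $M$ have enough primes, and let $l$ be an upper bound of the primes below $m$. If $m\not\le l$, apply Definition 5.1 to $l<l\vee m$. This gives a prime $p\le l\vee m$ with $p\not\le l$. Then $p\le m$, a contradiction.

   Conversely, given $\sum t<m$, choose a prime $p\le m$ with $p\not\le\sum t$. Let $c$ be $0$ on $A$ and $p$ at one new index.

2. Applying Definition 5.1 to the empty family gives a prime below each $m\neq0$.

   Conversely, write $m=\sum t+m'$ and choose a prime $p\le m'$. Let $c$ be $t$ on $A$ and $p$ at one new index $j$. Cancellation gives $\sum c\not\le\sum t$. Suppose that $j\in L$, that $\sum c|_L\le\sum s$, and that $u$ packs $t|_{A\cap L}$ into $s$. Write $s=Tu(t|_{A\cap L})+r$. Cancellation gives $p\le\sum r$, so $p\le r_z$ for some $z$. Send $j$ to $z$. ∎

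### Proof of Proposition 5.5

Suppose that such a $J$ exists. For a non-empty set $Z$, finite if $F=\mathcal D$, let $f_Z\in FZ$ be the uniform distribution or the full subset. Let $Y_Z$ be the coalgebra on $1+Z$ whose only transition is $f_Z$, at the initial state. The collapse $Y_Z\to Y_1$ is a homomorphism.

Let $Y^\circ$ be $Y_1$ without its transition. These two coalgebras are not bisimilar, so $\mathrm{id}\colon Y^\circ\to Y_1$ is not open. Take a square $(U,V)$ without filler from some $C\to D$ in the image of $J$. Then $C$ has no transitions. The coalgebra $D$ has some transition $e$, since otherwise $V$ would be a filler.

Choose $Z$ with $|Z|>|\operatorname{supp}e|$, and a span of open maps $Y_Z\leftarrow R\to Y_1$. Since $R$ is bisimilar to $Y_1$, its initial state has a transition, so $R\to Y_1$ is surjective. Hence $U$ lifts to a lax homomorphism $C\to R$. Openness now gives a lax homomorphism $D\to R\to Y_Z$. It must send $e$ to $f_Z$, whose support is too large. ∎
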